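\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newenvironment{Proofc}[1]{\smallskip\par\noindent\textbf{#1.}\par\nobreak}%
  {\hfill$\Box$\bigskip\par}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}\par\nobreak}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{\bf A short proof of the existence and free boundary estimates for a
flow with Drucker--Prager plasticity criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Ntovoris and Regis on
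the steady flow of a Drucker--Prager fluid between two walls: existence,
uniqueness, regularity, the critical slope, and inner and outer bounds for the
support of the velocity. The inner bound comes from one test function and the
outer bound from one explicit supersolution. Both are built from the vertical
translates of a single curve. We need no regularized problem and no gluing of
barriers.

The argument also improves the conclusions. The solution is in $W^{2,2}$ up to
the walls, and the depth of the free boundary differs from the normalized slope
$\lambda$ by at most $2$.
\end{abstract}

\section{Introduction}

\paragraph{Setting of the problem}
Let $\Omega=(-1,1)\times(-\infty,0)$, with coordinates $(y,z)$, and let
$\lambda\ge0$. Denote by $W^{1,2}_{0L}(\Omega)$ the space of functions in
$W^{1,2}(\Omega)$ with zero trace on the walls $\{y=\pm1\}$. We consider the energy
\begin{equation}\label{eq:energy}
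E_\lambda(u)=\int_\Omega\frac{|\nabla u|^2}{2}+|z||\nabla u|-\lambda u
\end{equation}
on the space
\[
\X=\{u\in W^{1,2}_{0L}(\Omega):\ z\nabla u\in L^1(\Omega,\R^2)\}.
\]
Its Euler--Lagrange equation is $-\dv(\nabla u+|z|q)=\lambda$, where $|q|\le1$
and $q\cdot\nabla u=|\nabla u|$. Ntovoris and Regis \cite{NR} proved that
$E_\lambda$ has a unique minimizer, which is non-zero exactly when $\lambda>1$,
and they enclosed its support between two explicit sets. We reprove both of
their main theorems, using only textbook facts about Sobolev spaces and the
Hahn--Banach theorem.

\paragraph{Non-Newtonian fluids}
The function $u$ is the rescaled velocity of a viscoplastic material moving down
a deep channel with inclination $\theta$. The yield stress is $\mu_s$ times the
pressure, so it grows linearly with the depth $|z|$. The unit of length is the
half-width of the channel, and $\lambda=\tan\theta/\mu_s$. The boundary of the
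support of $u$ separates the moving material from the material at rest. The
model is derived in \cite[Section 1]{NR}.

\paragraph{Comparison with the original proof}
There are four simplifications.
\begin{enumerate}
\item In \cite{NR} the term $-\lambda\int u$ is controlled at infinity by solving
a family of constrained one-dimensional problems. We write it as
$\lambda\int y\,\partial_yu$, after which Fatou's lemma applies.
\item The inner bound in \cite{NR} uses a subsolution glued from three pieces.
Its level curves are built from dilates of a profile, and the second derivatives
of the resulting change of variables must be estimated. We use vertical
translates, whose normal depends only on $y$, and a test function for which the
viscous term vanishes in the limit. No Laplacian has to be estimated.
\item The outer bound in \cite{NR} uses a second glued barrier, with singular
terms on its interfaces. We replace it by
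$\frac1{36}[(z+\lambda+1+\sqrt{1-y^2})^+]^4$.
\item In \cite{NR} both $q$ and the regularity are obtained from regularized
problems on truncated domains. We get $q$ by duality. We prove regularity last,
when the support is known to be bounded, so that difference quotients apply to
the equation itself without cut-off functions.
\end{enumerate}

\paragraph{Review of the literature}
The closest work is \cite{NR}, and we know of no other proof of its results.
The profile $\phi_{K(\lambda)}$ below and its first integral are due to its
authors. So is the use, for this problem, of the comparison argument and of the
reflection across $\{z=0\}$. Whatever we need from these is proved here.

Several other ingredients are classical for Bingham flow in a pipe, where the
yield stress is constant. See \cite{DL,Gl} for the multiplier $q$ and its
construction by the Hahn--Banach theorem, \cite{Br} for $W^{2,2}$ regularity, and
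\cite{MM} for stagnant zones. Variable yield stress, and the formulation in terms
of stresses that lies behind item 1, are treated in \cite{HILR}. Comparing $q$ with
the unit normal of a family of curves is the usual calibration method for the
total variation, see \cite{ACM}. The difference quotient method is Nirenberg's,
see \cite[Sections 5.8.2 and 6.3]{Ev}.

\paragraph{Organization of the paper}
Section \ref{sec:main} contains the statements. In Section \ref{sec:exist} we
construct the minimizer and the field $q$. In Section \ref{sec:prop} we prove the
two bounds on the support, using only the weak equation and the sign of the
solution. Regularity is proved in Appendix \ref{sec:reg}.

\section{Main results}\label{sec:main}

We first record two integrations by parts.

\begin{rem}\label{rem:X}
If $v\in W^{1,2}_{0L}(\Omega)$, then $v(\cdot,z)\in W^{1,2}_0(-1,1)$ for a.e.\ $z$.
Hence $\|v\|_{L^2}\le2\|\nabla v\|_{L^2}$ and, for a.e.\ $z$,
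\begin{equation}\label{eq:slice}
\int_{-1}^1v\,dy=-\int_{-1}^1y\,\partial_yv\,dy,\qquad
\int_{-1}^1|v|\,dy\le\int_{-1}^1|\partial_yv|\,dy .
\end{equation}
It follows that $(1+|z|)(|v|+|\nabla v|)\in L^1(\Omega)$ for $v\in\X$. In particular
$E_\lambda$ is finite on $\X$. Also, for a.e.\ $y$ the function $z\mapsto zv(y,z)$
is in $W^{1,1}(-\infty,0)$ and vanishes at $0$, so
$\int|z|\partial_zv\,dz=\int v\,dz$. Therefore, if $n=(n_1(y),n_2(y))$ is bounded
and $n_1$ is Lipschitz, then
\begin{equation}\label{eq:parts}
\int_\Omega|z|\,n\cdot\nabla v=\int_\Omega(n_2-|z|n_1')\,v\qquad\text{for all }v\in\X .
\end{equation}
\end{rem}

Let $\Lambda$ be the set of measurable $q:\Omega\to\R^2$ with $|q|\le1$ a.e.
A \emph{solution} is a pair $(u,q)\in\X\times\Lambda$ such that
\begin{equation}\label{eq:weak}
\begin{cases}
\displaystyle\int_\Omega\nabla u\cdot\nabla\varphi+|z|\,q\cdot\nabla\varphi
=\lambda\int_\Omega\varphi&\text{for all }\varphi\in\X,\\[1ex]
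q\cdot\nabla u=|\nabla u|&\text{a.e.\ in }\Omega.
\end{cases}
\end{equation}
We write $\hat u(y,z)=u(y,-|z|)$ on $\hat\Omega=(-1,1)\times\R$, and $t^+=\max\{t,0\}$.
The next two theorems contain Theorems 2.2 and 2.3 of \cite{NR}. We follow the
notation and numbering of the arXiv version.

\begin{theo}[Existence and uniqueness]\label{th:exist}
Let $\lambda\ge0$.
\begin{enumerate}
\item[(i)] $E_\lambda$ has a unique minimizer $u_\lambda$ in $\X$. It is
non-negative, and $u_\lambda\equiv0$ if and only if $\lambda\le1$.
\item[(ii)] There is $q\in\Lambda$ such that $(u_\lambda,q)$ solves \eqref{eq:weak}.
\item[(iii)] $\hat u_\lambda\in W^{2,2}(\hat\Omega)$,
$u_\lambda\in C^{0,\alpha}(\overline\Omega)$ for all $\alpha\in(0,1)$, and
$\partial_zu_\lambda=0$ on $\{z=0\}$ in the sense of traces.
\item[(iv)] If $(\bar u,\bar q)$ is any solution of \eqref{eq:weak}, then
$\bar u=u_\lambda$, and $\bar q=q$ a.e.\ in $\{\nabla u_\lambda\ne0\}$.
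\end{enumerate}
\end{theo}

For $\lambda>1$ and $Z\in[\frac1\lambda,\frac1{\lambda-1}]$ let
\[
f_\lambda(Z)=\frac{\arcsin\xi-\lambda\sqrt{1-\xi^2}}{(\lambda^2-1)^{3/2}},
\qquad\text{where }\xi=(\lambda^2-1)Z-\lambda .
\]
This function is strictly increasing by \eqref{eq:fprime} below. Set
\begin{gather}
K(\lambda)=\frac1{f_\lambda(\frac1\lambda)-f_\lambda(\frac1{\lambda-1})}<0,\label{eq:K}\\
\phi_{K(\lambda)}(y)=K(\lambda)\,f_\lambda^{-1}\Big(f_\lambda\big(\tfrac1{\lambda-1}\big)
+\frac{|y|}{K(\lambda)}\Big),\qquad|y|\le1.\label{eq:phi}
\end{gather}
For $\lambda_1>\lambda$ set
\begin{equation}\label{eq:b}
b=b(\lambda,\lambda_1)=1+\sqrt{\frac{\lambda_1}{\lambda_1-\lambda}
\Big(1+\frac{\lambda_1^2}{K(\lambda_1)^2}\Big)},\qquad
\Pi(\lambda,\lambda_1)=\frac{-K(\lambda_1)}{\lambda_1-1}\,b+\frac{K(\lambda)}{\lambda-1}.
\end{equation}
The inner and outer sets are
\begin{align*}
\mathrm{Epi}^\smallsmile(\lambda)&=\{(y,z)\in\Omega:\ z>\phi_{K(\lambda)}(y)\},\\
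\mathrm{Epi}_\smallsmile(\lambda_1)&=\{(y,z)\in\Omega:\ z>b\,\phi_{K(\lambda_1)}(y/b)\},
\end{align*}
and $\Pi$ is the difference of their depths. Supports are taken relative to
$\Omega$, and compact support means that the closure of the support in
$\overline\Omega$ is compact.

\begin{theo}[Main properties]\label{th:support}
Let $\lambda>1$ and let $(u_\lambda,q)$ solve \eqref{eq:weak}. Then $u_\lambda$ has
compact support, and for every $\lambda_1>\lambda$
\begin{equation}\label{eq:incl}
\mathrm{Epi}^\smallsmile(\lambda)\subset\supp u_\lambda\subset
\big\{(y,z)\in\Omega:\ |z|\le\lambda+1+\sqrt{1-y^2}\big\}
\subset\mathrm{Epi}_\smallsmile(\lambda_1).
\end{equation}
In particular one may take for $\lambda_1$ a minimizer $\lambda_1^\star$ of
$\Pi(\lambda,\cdot)$ on $(\lambda,\infty)$, and such a minimizer exists.
\end{theo}

\begin{rem}
The global regularity in Theorem \ref{th:exist} (iii) and the third set in
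\eqref{eq:incl} are additions to the statements of \cite{NR}. By Lemma
\ref{lem:profile}, $\phi_{K(\lambda)}\le-(\lambda-1)^2/\lambda<2-\lambda$. So the
boundary of $\supp u_\lambda$ in $\Omega$ stays away from the surface, and it lies in
the strip $\lambda-2\le|z|\le\lambda+2$, whose width does not depend on $\lambda$.
\end{rem}

\section{Existence/Uniqueness}\label{sec:exist}

\subsection{The minimizer}

\begin{Proofc}{Proof of Theorem \ref{th:exist} (i), except for the case $\lambda>1$ of its last assertion}
\step{Step 1. A pointwise lower bound}
By \eqref{eq:slice}, $E_\lambda(v)=\int_\Omega F(y,z,\nabla v)$ for $v\in\X$, where
$F(y,z,p)=\frac12|p|^2+|z||p|+\lambda yp_1$. Since $|y|\le1$, completing the square gives
\begin{equation}\label{eq:F}
F(y,z,p)\ge\tfrac12|z||p|-\tfrac12\big[(\lambda-\tfrac12|z|)^+\big]^2 .
\end{equation}
The last term is integrable on $\Omega$. Hence $I=\inf_\X E_\lambda$ is finite.

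\step{Step 2. Existence and uniqueness}
For $v,w\in\X$, the parallelogram law and the convexity of the other terms give
\begin{equation}\label{eq:para}
\frac14\int_\Omega|\nabla v-\nabla w|^2\le
E_\lambda(v)+E_\lambda(w)-2E_\lambda\Big(\frac{v+w}2\Big)\le E_\lambda(v)+E_\lambda(w)-2I .
\end{equation}
So there is at most one minimizer, and a minimizing sequence converges in
$W^{1,2}_{0L}(\Omega)$ to some $u$. Along a subsequence the gradients converge a.e.
By \eqref{eq:F} and Fatou's lemma, $\int_\Omega F(y,z,\nabla u)\le I$. Using
\eqref{eq:F} again we get $u\in\X$, so $u_\lambda:=u$ is the minimizer. Since
$E_\lambda(|u|)\le E_\lambda(u)$, uniqueness gives $u\ge0$.

\step{Step 3. The case $\lambda\le1$}
Formula \eqref{eq:parts} with $n=(0,\lambda)$ gives
$\lambda\int_\Omega v\le\int_\Omega|z||\nabla v|$ for all $v\in\X$. Thus $E_\lambda\ge0$
and $u_\lambda\equiv0$.
\end{Proofc}

That $u_\lambda\not\equiv0$ for $\lambda>1$ will follow from Proposition \ref{pro:lower}.

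\subsection{The Euler--Lagrange equation}

If $p,\bar p,q,\bar q\in\R^2$ satisfy $|q|,|\bar q|\le1$, $q\cdot p=|p|$ and
$\bar q\cdot\bar p=|\bar p|$, then
\begin{equation}\label{eq:mono}
(q-\bar q)\cdot(p-\bar p)=(|p|-\bar q\cdot p)+(|\bar p|-q\cdot\bar p)\ge0 .
\end{equation}

\begin{Proofc}{Proof of Theorem \ref{th:exist} (ii) and (iv)}
\step{Step 1. The field $q$}
Let $u=u_\lambda$ and $\ell(\varphi)=\int_\Omega\lambda\varphi-\nabla u\cdot\nabla\varphi$.
Divide the inequality $E_\lambda(u+t\varphi)-E_\lambda(u)\ge0$ by $t>0$, use the triangle
inequality, and let $t\to0$. Also differentiate $E_\lambda(tu)$ at $t=1$. We get
\[
\ell(\varphi)\le\int_\Omega|z||\nabla\varphi|\quad\text{for all }\varphi\in\X,
\qquad\ell(u)=\int_\Omega|z||\nabla u| .
\]
Thus $|z|\nabla\varphi\mapsto\ell(\varphi)$ is a well-defined linear functional of norm
at most $1$ on a subspace of $L^1(\Omega,\R^2)$. By the Hahn--Banach theorem and
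$(L^1)^*=L^\infty$, there is $q\in\Lambda$ with
$\ell(\varphi)=\int_\Omega|z|\,q\cdot\nabla\varphi$ for all $\varphi\in\X$. Taking
$\varphi=u$ gives $\int_\Omega|z|(|\nabla u|-q\cdot\nabla u)=0$. The integrand is
non-negative, so $q\cdot\nabla u=|\nabla u|$ a.e.

\step{Step 2. Uniqueness}
Subtract the equations for $(u,q)$ and $(\bar u,\bar q)$ and take $\varphi=u-\bar u$.
By \eqref{eq:mono}, $\int_\Omega|\nabla u-\nabla\bar u|^2\le0$, so $u=\bar u$. Where
$\nabla u\ne0$, both $q$ and $\bar q$ equal $\nabla u/|\nabla u|$.
\end{Proofc}

\section{Properties of the solution}\label{sec:prop}

Throughout this section $(u,q)$ solves \eqref{eq:weak}, so that $u=u_\lambda\ge0$.

\subsection{The explicit profile}

We describe the graph of $\phi_{K(\lambda)}$ by its tangent angle $\omega$.

\begin{lem}[The profile]\label{lem:profile}
Let $\lambda>1$, $k=-K(\lambda)$ and $\phi=\phi_{K(\lambda)}$. There is an odd increasing
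homeomorphism $\omega:[-1,1]\to[-\frac\pi2,\frac\pi2]$, smooth in $(-1,1)$, such that
\begin{equation}\label{eq:profile}
\phi=\frac{-k}{\lambda-\cos\omega},\qquad\phi'=\tan\omega,\qquad
(\sin\omega)'=\kappa:=\frac{(\lambda-\cos\omega)^2}{k}.
\end{equation}
In particular $\phi$ is convex and $\phi(0)=-\frac k{\lambda-1}\le\phi\le-\frac k\lambda$.
Moreover $k\ge(\lambda-1)^2$.
\end{lem}

\begin{Proofc}{Proof of Lemma \ref{lem:profile}}
We have $1+\lambda\xi=(\lambda^2-1)(\lambda Z-1)$ and
$1-\xi^2=(\lambda^2-1)\big(Z^2-(\lambda Z-1)^2\big)$. Hence
\begin{equation}\label{eq:fprime}
f_\lambda'(Z)=\frac{\lambda Z-1}{\sqrt{Z^2-(\lambda Z-1)^2}}>0
\qquad\text{for }\tfrac1\lambda<Z<\tfrac1{\lambda-1}.
\end{equation}
For $Z=1/(\lambda-\cos\tau)$ with $0<\tau<\frac\pi2$ this reads $f_\lambda'(Z)=\cot\tau$.
Therefore, for $0\le\omega\le\frac\pi2$,
\[
k\Big[f_\lambda\Big(\frac1{\lambda-1}\Big)-f_\lambda\Big(\frac1{\lambda-\cos\omega}\Big)\Big]
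=Y(\omega):=k\int_0^\omega\frac{\cos\tau}{(\lambda-\cos\tau)^2}\,d\tau .
\]
The integral $Y$ is odd and strictly increasing on $[-\frac\pi2,\frac\pi2]$, and
$Y(\frac\pi2)=1$ by \eqref{eq:K}. Let $y\mapsto\omega(y)$ be its inverse. Then
\eqref{eq:phi} is the first formula in \eqref{eq:profile}, and the other two follow
from $\omega'=\kappa/\cos\omega$. Finally, $1=Y(\frac\pi2)\le k/(\lambda-1)^2$.
\end{Proofc}

\subsection{The inner bound}

\begin{pro}[Positivity]\label{pro:lower}
If $\lambda>1$, then $u>0$ a.e.\ in $\mathrm{Epi}^\smallsmile(\lambda)$. In particular
$u\not\equiv0$.
\end{pro}

\begin{Proofc}{Proof of Proposition \ref{pro:lower}}
With the notation of Lemma \ref{lem:profile}, let
\[
s=z-\phi(y),\qquad n=(-\sin\omega,\cos\omega)=\nabla s/|\nabla s| .
\]
By \eqref{eq:profile}, $n_1'=-\kappa$ is bounded and
$\lambda-\cos\omega-|z|\kappa=\kappa s$. Subtracting \eqref{eq:parts} from
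\eqref{eq:weak} we obtain
\begin{equation}\label{eq:key}
\int_\Omega\kappa s\,\varphi=\int_\Omega\nabla u\cdot\nabla\varphi+|z|(q-n)\cdot\nabla\varphi
\qquad\text{for all }\varphi\in\X .
\end{equation}

\step{Step 1. The test function}
Fix $0<a<1$. Let $\eta\in C^1_c(-1,1)$ be even, non-increasing on $[0,1)$, and equal to
$1$ on $[-a,a]$. The function $v=\eta(y)s^+$ is Lipschitz and belongs to $\X$. For
$\varepsilon>0$ we use $\varphi=(v-u/\varepsilon)^+\in\X$ in \eqref{eq:key}.

Since $0\le\varphi\le v$, we have $\kappa s\varphi\ge0$. Also $\varphi=v$ on $\{u=0\}$.
On $\{\varphi>0\}$ we have $\nabla\varphi=\nabla v-\nabla u/\varepsilon$ and
$(q-n)\cdot\nabla u=|\nabla u|-n\cdot\nabla u\ge0$. Consequently
\[
\nabla u\cdot\nabla\varphi\le\frac\varepsilon4|\nabla v|^2,\qquad
(q-n)\cdot\nabla\varphi\le|\nabla v|-n\cdot\nabla v .
\]
These two inequalities also hold a.e.\ on $\{\varphi=0\}$, where $\nabla\varphi=0$.
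Letting $\varepsilon\to0$, we find
\begin{equation}\label{eq:zero}
\int_{\{u=0,\ |y|<a\}}\kappa\,(s^+)^2\le\int_\Omega|z|\big(|\nabla v|-n\cdot\nabla v\big).
\end{equation}

\step{Step 2. Removing the cut-off}
In $\nabla v=\eta\nabla s^++s^+(\eta',0)$, the first term is a non-negative multiple of
$n$. Since $\eta'\sin\omega\le0$ and $\eta'=0$ on $[-a,a]$,
\[
|\nabla v|-n\cdot\nabla v\le s^+\big(|\eta'|+\eta'\sin\omega\big)
\le s^+|\eta'|\big(1-\sin\omega(a)\big).
\]
Now $\int_{-\infty}^0|z|s^+\,dz=\frac16|\phi(y)|^3$ and $\int_{-1}^1|\eta'|=2$. So the
right-hand side of \eqref{eq:zero} is at most
$\frac13|\phi(0)|^3(1-\sin\omega(a))$, which tends to $0$ as $a\to1$. As $\kappa>0$,
the set $\{u=0\}\cap\{s>0\}$ has measure zero.
\end{Proofc}

This completes the proof of Theorem \ref{th:exist} (i).

\subsection{A supersolution}

\begin{pro}[An explicit upper bound]\label{pro:upper}
For every $\lambda\ge0$,
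\[
u(y,z)\le\frac1{36}\Big[\big(z+\lambda+1+\sqrt{1-y^2}\,\big)^+\Big]^4
\qquad\text{a.e.\ in }\Omega .
\]
\end{pro}

\begin{Proofc}{Proof of Proposition \ref{pro:upper}}
To have smoothness up to the walls we use circles of radius $\rho>1$. Set
\[
h=\sqrt{\rho^2-y^2},\qquad s=z+\rho(\lambda+1)+h,\qquad
U=\frac{(s^+)^4}{36\rho^2},\qquad n=\frac{(-y,h)}\rho .
\]
Then $U\in C^2(\overline\Omega)$ has bounded support, $U\ge0$ and $\partial_zU\ge0$.
Moreover $|n|=1$ and $\nabla s=(\rho/h)\,n$, so $n\cdot\nabla U=|\nabla U|$.

\step{Step 1. The supersolution inequality}
Let $r=s^+/h\ge0$ and $t=h/\rho\in(0,1]$. From $|\nabla s|^2=\rho^2/h^2$ and
$\Delta s=-\rho^2/h^3$ we get $-\Delta U=\frac19(r^3-3r^2)$. Also
\[
n_2-|z|n_1'=\frac{h+|z|}\rho=\lambda+1+\frac{2h-s}\rho\ge\lambda+1+t(2-r).
\]
Adding the two,
\begin{align*}
-\Delta U+n_2-|z|n_1'-\lambda&\ge\tfrac19(r^3-3r^2)+1+t(2-r)\\
&=\tfrac t9\,(r-3)^2(r+3)+\tfrac{1-t}9\,\big[(r-2)^2(r+1)+5\big]\ge0 .
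\end{align*}
Multiply by $0\le\varphi\in\X$ and use \eqref{eq:parts} and Green's formula. The only
boundary term is $\int_{\{z=0\}}\varphi\,\partial_zU\ge0$, so
\begin{equation}\label{eq:super}
\int_\Omega\nabla U\cdot\nabla\varphi+|z|\,n\cdot\nabla\varphi\ge\lambda\int_\Omega\varphi .
\end{equation}

\step{Step 2. Comparison}
Since $U\ge0$ on the walls, $\varphi=(u-U)^+$ belongs to $\X$. Subtracting
\eqref{eq:super} from \eqref{eq:weak} gives
\[
\int_\Omega|\nabla\varphi|^2+\int_{\{u>U\}}|z|(q-n)\cdot(\nabla u-\nabla U)\le0 .
\]
By \eqref{eq:mono}, $\varphi=0$. Thus $u\le U$, and we let $\rho\to1$.
\end{Proofc}

\begin{Proofc}{Proof of Theorem \ref{th:support}}
Propositions \ref{pro:lower} and \ref{pro:upper} give the first two inclusions in
\eqref{eq:incl} and the compactness of the support.

For the third inclusion let $k=-K(\lambda_1)$, $\phi=\phi_{K(\lambda_1)}$ and
$R=\sqrt{\lambda_1/(\lambda_1-\lambda)}$. It suffices to show that
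$-b\,\phi(y/b)>\lambda+2$ for $|y|<1$. By the convexity of $\phi$, Lemma
\ref{lem:profile} and \eqref{eq:b},
\[
-b\,\phi(y/b)\ge-\phi(y)-(b-1)\phi(0)\ge
\frac k{\lambda_1}+R\,\frac{\sqrt{k^2+\lambda_1^2}}{\lambda_1-1}.
\]
Since $k\ge(\lambda_1-1)^2$, we have $k/\lambda_1\ge\lambda_1-2+1/\lambda_1$ and
\[
\sqrt{k^2+\lambda_1^2}\ge\frac{(\lambda_1-1)^2+\lambda_1}{\sqrt2}
\ge\frac{3(\lambda_1-1)}{\sqrt2}>2(\lambda_1-1).
\]
Therefore
\[
-b\,\phi(y/b)>\lambda-2+\Big[(\lambda_1-\lambda)+\frac1{\lambda_1}+R+R\Big]\ge\lambda+2,
\]
because the four positive numbers in the bracket have product $1$.

Finally, $\Pi(\lambda,\cdot)$ is continuous and
$\Pi(\lambda,\lambda_1)\ge(\lambda_1-1)R+K(\lambda)/(\lambda-1)$. The right-hand side tends
to $+\infty$ as $\lambda_1\to\lambda$ and as $\lambda_1\to\infty$, so a minimizer
$\lambda_1^\star$ exists.
\end{Proofc}

\appendix
\section{Regularity of the minimizer}\label{sec:reg}

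\begin{Proofc}{Proof of Theorem \ref{th:exist} (iii)}
\step{Step 1. Reflection}
Let $(u,q)$ solve \eqref{eq:weak} and let $S=(\R/4\mathbb Z)\times\R$. Extend $u$ to this
cylinder so that it is even under $z\mapsto-z$ and odd under $y\mapsto2-y$. Since $u$
vanishes on the walls, $u\in W^{1,2}(S)$. By Proposition \ref{pro:upper}, $u=0$ for
$|z|>\lambda+2$. Extend $q$ with the same symmetries as $\nabla u$, so that $|q|\le1$ and
$q\cdot\nabla u=|\nabla u|$ a.e.\ on $S$. Let $g=\lambda$ for $-1<y<1$ and $g=-\lambda$ for
$1<y<3$.

If $\varphi\in W^{1,2}(S)$ has compact support, then the restriction to $\Omega$ of
\[
\varphi(y,z)+\varphi(y,-z)-\varphi(2-y,z)-\varphi(2-y,-z)
\]
vanishes for $y=\pm1$ and belongs to $\X$. Using it in \eqref{eq:weak} and changing
variables gives
\begin{equation}\label{eq:cyl}
\int_S(\nabla u+|z|q)\cdot\nabla\varphi=\int_Sg\varphi .
\end{equation}

\step{Step 2. Difference quotients}
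For a coordinate vector $e$ and $0<|\delta|<1$ let
$D_\delta v=(v(\cdot+\delta e)-v)/\delta$. Put $w=D_\delta u$ and take
$\varphi=-D_{-\delta}w$ in \eqref{eq:cyl}. Since
$\|D_{-\delta}w\|_{L^1}\le\|\nabla w\|_{L^1}$,
\[
\int_S|\nabla w|^2+D_\delta(|z|q)\cdot\nabla w=-\int_Sg\,D_{-\delta}w\le\lambda\int_S|\nabla w| .
\]
We have $D_\delta(|z|q)=|z|D_\delta q+(D_\delta|z|)\,q(\cdot+\delta e)$. The second term has
modulus at most $1$, and $D_\delta q\cdot\nabla w\ge0$ by \eqref{eq:mono}. Hence
$\int_S|\nabla w|^2\le(\lambda+1)\int_S|\nabla w|$. The function $w$ is supported in
$\{|z|\le\lambda+3\}$, which has area $8(\lambda+3)$. By the Cauchy--Schwarz inequality,
\[
\int_S|D_\delta\nabla u|^2\le8(\lambda+3)(\lambda+1)^2 .
\]
This bound is independent of $\delta$, so $u\in W^{2,2}(S)$. In particular
$\hat u\in W^{2,2}(\hat\Omega)$, and the Sobolev embedding gives
$u\in C^{0,\alpha}(\overline\Omega)$ for all $\alpha\in(0,1)$. Finally,
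$\partial_z\hat u\in W^{1,2}(\hat\Omega)$ is odd in $z$, so its trace on $\{z=0\}$ is zero.
\end{Proofc}

\end{document}
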